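\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\fld}{{\bf k}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\Qq}{{\mathbb Q}}
\newcommand{\Rr}{{\mathbb R}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\defterm}[1]{{\it #1\/}}

\begin{document}

\title{The Slopes Determined by an Arbitrary Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The algebraic relations among the slopes of the edges of a graph drawn in the plane define its \emph{slope variety}. We compute the Hilbert series of this variety for every graph. The entries of the $h$-vector are intersection numbers of the graphic matroid with the tautological Chern classes of the rigidity matroid, and consequently the $h$-vector is log-concave. An elementary recursion over subgraphs computes them. These results hold in every dimension and characteristic, and they extend to arbitrary pairs of matroids, with the rigidity matroid replaced by a Dilworth truncation. In that generality they contain the log-concavity of $h$-vectors of broken circuit complexes, and they express Speyer's $\omega$-invariant as a single nonnegative intersection number.
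\end{abstract}

\maketitle

\section{Introduction} \label{intro-section}

Place the vertices of a graph $G$ at general points of the plane, and record the slope of every edge. The closure of the set of vectors so obtained is the \defterm{slope variety} of $G$, introduced by Martin~\cite{Martin1}. For the complete graph $K_n$, Martin~\cite{Martin2} found a Gr\"obner basis, proved that the variety is Cohen-Macaulay, and showed that its $h$-vector counts perfect matchings on $2n-4$ points by their number of long pairs. He then asked three questions about a general graph. Is the slope variety defined scheme-theoretically by the tree polynomials of rigidity circuits? Is it Cohen-Macaulay? How can its degree and Hilbert series be described? The first two have affirmative answers by work of Berget and Fink~\cite{BF}. We answer the third, and show that the $h$-vector is always log-concave.

The natural setting involves two matroids. Let $\fld$ be an infinite field and $E$ a finite nonempty set. Let $X$ and $Y$ be vector spaces over $\fld$, spanned by nonzero vectors $(x_e)_{e\in E}$ and $(y_e)_{e\in E}$ respectively. In the fraction field of $\Sym(X\oplus Y)$, put $m_e=y_e/x_e$. The \defterm{slope ring} of a subset $S\subset E$ is
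$$R_S=\fld[\,m_e \mid e\in S\,],$$
graded by $\deg m_e=1$. We write $H_S(t)$ for its Hilbert series. Let $M$ and $N$ be the matroids of $(x_e)$ and $(y_e)$, with rank functions $S\mapsto r_S$ and $S\mapsto p_S$. Their \defterm{diagonal Dilworth truncation} is the matroid $D$ on $E$ with rank function
\begin{equation} \label{dilworth}
\rho_S=\min\ \sum_{i} \big(r_{S_i}+p_{S_i}-1\big),
\end{equation}
where the minimum is over all partitions of $S$ into nonempty parts $S_i$.

For a graph, take $x_{vw}=x_v-x_w$ and $y_{vw}=y_v-y_w$. Then $R_E$ is the coordinate ring of the slope variety, $M$ and $N$ are both the graphic matroid, and $D$ is the generic rigidity matroid of $G$ in the plane~\cite{LY}. For points $(x_v,y_v^1,\dots,y_v^d)$ in $(d+1)$-space, each edge has $d$ slopes $(y^j_v-y^j_w)/(x_v-x_w)$, and we use the ground set $E(G)\times\{1,\dots,d\}$.

The series $H_S$ also makes sense when $M$ and $N$ are arbitrary loopless matroids on $E$. It is then the Hilbert series of a link in the external activity complex of Berget and Fink (Section~\ref{activity-section}). The theorem below covers both cases. In it, $\deg_M$ is the degree map on the Chow ring of $M$, $\alpha$ is the hyperplane class, and $c_k(\cS_D^\vee)$ is a tautological Chern class of $D$ in the sense of~\cite{BEST}. These are recalled in Section~\ref{prelim-section}.

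\begin{theorem} \label{main-thm}
Let $M$ and $N$ be loopless matroids on $E$, and let $D$ be their diagonal Dilworth truncation. Then:
\begin{enumerate}
\item[(i)] The series $H_S$ are uniquely determined by $H_\emptyset=1$ and the following two conditions on each nonempty $S\subset E$:
\begin{gather}
\sum_{T\subset S}(-1)^{|T|}H_T(t)\equiv 0 \pmod{t^{r_S}}, \tag{H1}\label{H1}\\
(1-t)^{r_S+p_S-1}H_S(t)\ \text{ is a polynomial of degree less than } r_S. \tag{H2}\label{H2}
\end{gather}
\item[(ii)] We have
$$H_E(t)=\frac{\displaystyle\sum_{k=0}^{r_E-1}h_kt^k}{(1-t)^{\rho_E}},
\qquad\text{where}\qquad
h_k=\deg_M\big(\alpha^{r_E-1-k}\,c_k(\cS_D^\vee)\big).$$
In particular, a slope variety has degree $h_0+\dots+h_{r_E-1}$.
\item[(iii)] The sequence $h_0,\dots,h_{r_E-1}$ is nonnegative, has no internal zeros, and is log-concave: $h_k^2\geq h_{k-1}h_{k+1}$.
\item[(iv)] If $M=N$ is connected, then Speyer's invariant $\omega(M)$ equals $h_{r_E-1}=\deg_M c_{r_E-1}(\cS_D^\vee)$.
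\end{enumerate}
\end{theorem}

Berget and Fink~\cite{BF} studied the closure of the slope variety in $(\mathbb P^1)^E$ over $\Cc$. They proved that it is normal and Cohen-Macaulay and found a universal Gr\"obner basis; compare~\cite{Brion,CDG}. They also expressed its $K$-polynomial through Euler characteristics of tautological classes. This determines $H_E$, and the Cohen-Macaulay property gives $h_k\geq 0$. It does not exhibit the $h_k$ as intersection numbers of positive classes. That is the content of (ii), from which (iii) follows by the log-concavity theorem of Berget, Eur, Spink and Tseng~\cite{BEST}. Log-concavity is not a formal consequence of the good algebraic properties just listed: Example~\ref{counter-example} is a normal Cohen-Macaulay domain, all of whose initial ideals are squarefree, for which it fails.

Two special cases show the scope of the theorem. If all the $y_e$ are equal, then $R_E$ is the Orlik-Terao algebra of $M$, whose $h$-vector is that of the broken circuit complex~\cite{PS}. Here $D=M$, part (ii) is a formula of~\cite{BEST}, and part (iii) is the theorem of Huh~\cite{Huh} and of Ardila, Denham and Huh~\cite{ADH}. If instead $M=N$, we meet $\omega(M)$, the coefficient of $t^{r_E}$ in Speyer's $g$-polynomial~\cite{Speyer,FSS}. Its nonnegativity was proved in~\cite{BF}, and again in~\cite{EFL} and~\cite{Wang}. Part (iv) gives another proof, through a formula that appears to be new. Dilworth truncations also figure in~\cite{Wang} and in Li's work on Snapper polynomials~\cite{Li}. Their role here resembles that of Postnikov's trimmed generalized permutohedra~\cite{Postnikov}.

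The proof identifies three families of power series by showing that each satisfies \eqref{H1} and \eqref{H2}. Section~\ref{admissible-section} shows that these conditions have a unique solution. Section~\ref{picture-section} verifies them for slope rings. It uses the primary decomposition of Conca and Herzog~\cite{CH}, together with an inclusion-exclusion complex modeled on one of Derksen~\cite{Derksen}.

In Section~\ref{bergman-section} we attach intersection numbers to an arbitrary set function, and show that they always satisfy \eqref{H1}. For the function $\rho$, a dimension count then gives \eqref{H2}. Section~\ref{activity-section} applies the same construction to the function $-p$ in order to treat nonrealizable matroids. Section~\ref{example-section} returns to graphs. There we recover the Hilbert series for $K_n$, and show that the slope variety of a rigid graph carries an Ulrich module of rank one. The main theorem is assembled in Section~\ref{proof-section}.

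\section{Preliminaries: Matroids and Chow Rings} \label{prelim-section}

Throughout, $M$ and $N$ are loopless. On nonempty sets, the function $S\mapsto r_S+p_S-1$ is nondecreasing, is submodular on intersecting pairs, and equals $1$ on singletons. Therefore \eqref{dilworth}, with $\rho_\emptyset=0$, is the rank function of a matroid; see~\cite[Chapter~48]{Schrijver} or~\cite{BF}. The truncation of the pair $(M|S,N|S)$ is $D|S$.

The \defterm{Bergman fan} of $M$ consists of those $w\in\Rr^E$ for which every set $\{e\mid w_e\geq c\}$ is a flat. Its cones are indexed by chains of nonempty proper flats. The \defterm{Chow ring} $A(M)$ is the graded ring of continuous piecewise polynomial functions on this fan, with rational coefficients, modulo the ideal generated by the coordinate functions $w_e$.

For a nonempty proper flat $F$, let $\lambda_F$ be the piecewise linear function that equals $1$ at the indicator vector of $F$ and $0$ at the indicator vectors of all other flats. The $\lambda_F$ are the usual generators of $A(M)$, and $\lambda_F\lambda_{F'}=0$ when $F$ and $F'$ are incomparable. Let $\alpha$ be the class of the function $-\min_e w_e$. Equivalently, $\alpha=\sum_{F\ni e}\lambda_F$ for any fixed $e$.

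We need two facts from~\cite[Section~5]{AHK}. First, $A^k(M)$ is spanned by the monomials $\lambda_{F_1}\cdots\lambda_{F_k}$ with $F_1\subsetneq\dots\subsetneq F_k$. In particular $A^k(M)=0$ for $k\geq r_E$. Second, there is a linear map $\deg_M:A^{r_E-1}(M)\to\Qq$ such that, for every such chain,
\begin{equation} \label{initial-flag}
\deg_M\big(\alpha^{r_E-1-k}\lambda_{F_1}\cdots\lambda_{F_k}\big)=
\begin{cases}1&\text{if $F_i$ has rank $i$ for all $i$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}

For nonempty $T\subset E$, the projection $\pi_T:\Rr^E\to\Rr^T$ maps each cone of the Bergman fan of $M$ into a cone of that of $M|T$. So it induces a ring homomorphism $\pi_T^*:A(M|T)\to A(M)$.

\begin{lemma} \label{pullback-lemma}
Let $\xi\in A^k(M|T)$. If $k\geq r_T$, then $\pi_T^*\xi=0$. If $k<r_T$, then
$$\deg_M\big(\alpha^{r_E-1-k}\,\pi_T^*\xi\big)=\deg_{M|T}\big(\alpha^{r_T-1-k}\,\xi\big).$$
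\end{lemma}

\begin{proof}
In the first case $\xi=0$. In the second, we may assume that $\xi=\lambda_{F_1}\cdots\lambda_{F_k}$ for a strictly increasing chain of flats of $M|T$. Evaluating at indicator vectors shows that $\pi_T^*\lambda_F=\sum_{F'\cap T=F}\lambda_{F'}$. By \eqref{initial-flag}, the left side therefore counts the chains $F'_1\subsetneq\dots\subsetneq F'_k$ of flats of $M$ such that $F'_i$ has rank $i$ and $F'_i\cap T=F_i$.

Since $F_i$ has rank at least $i$, such a chain exists only if $F_i$ has rank exactly $i$ for every $i$. In that case there is exactly one, formed by the closures of the $F_i$ in $M$. By \eqref{initial-flag} again, this count equals the right side.
\end{proof}

Let $f:2^E\to\Zz$ be any function with $f_\emptyset=0$. Given $T\subset E$ and $w\in\Rr^E$, list $T$ as $e_1,e_2,\dots$ so that $w_{e_1}\geq w_{e_2}\geq\cdots$, and define
\begin{equation} \label{chern}
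C^f_T(w;z)=\prod_{i=1}^{|T|}\big(1+zw_{e_i}\big)^{f_{\{e_1,\dots,e_i\}}-f_{\{e_1,\dots,e_{i-1}\}}}
=\sum_{k\geq 0}c_k(f|T)\,z^k.
\end{equation}
The exponents telescope along any run of equal coordinates, so the product does not depend on how ties are broken. Hence $c_k(f|T)$ is a continuous piecewise polynomial function of $w$, homogeneous of degree $k$ and depending only on $\pi_T(w)$. We use the same symbol for its class in $A(M|T)$ and for the pullback of that class.

If $f$ is the rank function of a matroid, then $C^f_E=\prod_e(1+zw_e)$, where $e$ runs over a basis of maximum weight. This is the piecewise polynomial representing the Chern polynomial of the dual tautological subbundle in~\cite{BEST}. The quotient class $\cQ$ is complementary to the subbundle $\cS$ in a trivial bundle. Thus
\begin{equation} \label{dictionary}
c_k(\cS_D^\vee)=c_k(\rho|E)\qquad\text{and}\qquad c_k(\cQ_N)=(-1)^kc_k(-p|E).
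\end{equation}
These classes are restricted from the permutohedral variety $X_E$. By \cite[Theorem~C]{BEST}, for a class $\xi$ on $X_E$ of degree $r_E-1$,
\begin{equation} \label{bergman-class}
\deg_M(\xi)=\int_{X_E}\xi\cdot c_{|E|-r_E}(\cQ_M).
\end{equation}
In view of \eqref{bergman-class}, the following is a special case of~\cite[Theorem~9.13]{BEST}, which applies to products of tautological Chern classes of several different matroids.

\begin{theorem}[Berget, Eur, Spink and Tseng] \label{best-thm}
Let $M$ be a loopless matroid and $D$ any matroid on $E$. The numbers $\deg_M(\alpha^{r_E-1-k}c_k(\cS_D^\vee))$, for $0\leq k<r_E$, form a nonnegative log-concave sequence with no internal zeros.
\end{theorem}

\section{Admissible Families} \label{admissible-section}

\begin{defn}
A family $(H_S)_{S\subset E}$ of power series is \defterm{admissible} if $H_\emptyset=1$ and \eqref{H1} and \eqref{H2} hold for every nonempty $S$.
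\end{defn}

Define polynomials $a_S(z)\in\Zz[z]$ by $a_\emptyset=1$ and, for nonempty $S$, by the conditions
\begin{equation} \label{a-recursion}
\sum_{T\subset S}(-1)^{|T|}(1+z)^{p_T}a_T(z)\equiv 0\pmod{z^{r_S}},\qquad \deg a_S<r_S.
\end{equation}
Since $1+z$ is invertible modulo $z^{r_S}$, these conditions determine the $a_S$ recursively.

\begin{lemma} \label{unique-lemma}
There is exactly one admissible family, namely
$$H_S(t)=(1-t)^{-p_S}\,a_S\Big(\frac{t}{1-t}\Big).$$
\end{lemma}

\begin{proof}
Put $z=t/(1-t)$, so that $1+z=(1-t)^{-1}$. The polynomials $t^k(1-t)^{r_S-1-k}$, for $0\leq k<r_S$, form a basis for the polynomials of degree less than $r_S$. So \eqref{H2} says that $H_S$ is $(1+z)^{p_S}$ times a polynomial in $z$ of degree less than $r_S$. Condition \eqref{H1} then becomes the congruence in \eqref{a-recursion}.
\end{proof}

\section{The Picture Ring} \label{picture-section}

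In this section $M$ and $N$ are realized by vectors $x_e$ and $y_e$. We will show that the Hilbert series of the slope rings form an admissible family. It helps to remember the $x$-coordinates as well as the slopes. Let $X_S$ and $Y_S$ be the spans of the $x_e$ and of the $y_e$ for $e\in S$. The \defterm{picture ring} of $S$ is
$$B_S=\fld[\,x_e,m_e\mid e\in S\,].$$
It contains $Y_S$. We bigrade it by
$$\deg x_e=(1,0),\qquad \deg m_e=(0,1),\qquad \deg y_e=(1,1),$$
and write $B_S(u,t)$ for its Hilbert series. Thus $B_S(0,t)=H_S(t)$. We abbreviate $B=B_E$ and $P=\Sym(X\oplus Y)$, and write $B_{i,j}$ for the piece of $B$ of degree $(i,j)$.

We use the following result of Conca and Herzog~\cite[Lemma~3.2]{CH}. If $I_1,\dots,I_s$ are ideals of a polynomial ring generated by linear forms, then
\begin{equation} \label{conca-herzog}
I_1\cdots I_s=\bigcap_{\emptyset\neq A\subset\{1,\dots,s\}}\Big(\sum_{i\in A}I_i\Big)^{|A|}.
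\end{equation}

Suppose that $r_E\geq 2$. Since $\fld$ is infinite, we can choose $\ell\in X$ lying in none of the subspaces $X_T$ that are different from $X$. The images $\bar x_e$ of the $x_e$ in $X/\fld\ell$ are nonzero. Let $\bar B$ be the picture ring of the vectors $(\bar x_e)$ and $(y_e)$. Setting $\ell=0$ gives a surjection $B\to\bar B$.

\begin{lemma} \label{section-lemma}
For $i\geq 1$ and $j\geq 0$, the kernel of $B_{i,j}\to\bar B_{i,j}$ is $\ell B_{i-1,j}$.
\end{lemma}

\begin{proof}
Clearly $\ell B_{i-1,j}$ lies in the kernel. For the converse, fix an integer $\nu\geq\max(j,1)$, and put
$$\xi=\prod_{e\in E}x_e^{\nu},\qquad J=\prod_{e\in E}(x_e,y_e)^{\nu}\subset P.$$
The ideal $J$ is generated by the elements $\xi\prod_e m_e^{b_e}$ with $0\leq b_e\leq\nu$. Therefore $J\subset\xi B$. Since $j\leq\nu$, we also have $\xi B_{i,j}\subset J$.

Let $\beta\in B_{i,j}$ lie in the kernel. The polynomial $\xi\beta\in J$ vanishes modulo $\ell$, so $\xi\beta=\ell g$ for some $g\in P$ of degree $(i-1+\nu|E|,\,j)$. It suffices to show that $g\in J$, because then $\beta/\ell=g/\xi$ lies in $B$. By \eqref{conca-herzog},
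$$J=\bigcap_{\emptyset\neq T\subset E}I_T^{\nu|T|},\qquad\text{where } I_T=(x_e,y_e\mid e\in T).$$
We check that $g$ lies in each of these ideals.

{\em Case 1: $X_T\neq X$.} Then $\ell\notin I_T$. The ideal $I_T^{\nu|T|}$ is $I_T$-primary and contains $\ell g$, so it contains $g$.

{\em Case 2: $X_T=X$ and $T\neq E$.} The degree of $g$ in the variables $X$ is
$$i-1+\nu|E|-j\ \geq\ \nu(|E|-1)\ \geq\ \nu|T|.$$
Since $X\subset I_T$, we have $g\in I_T^{\nu|T|}$.

{\em Case 3: $T=E$.} Here $I_T$ is the homogeneous maximal ideal of $P$, and $g$ has total degree $i-1+\nu|E|\geq\nu|E|$.
\end{proof}

Define $Q_S(u,t)=(1-u)^{r_S}B_S(u,t)$. In particular $Q_\emptyset=1$.

\begin{lemma} \label{degree-lemma}
If $S\neq\emptyset$, then the coefficient of each power of $t$ in $Q_S(u,t)$ is a polynomial in $u$ of degree less than $r_S$.
\end{lemma}

\begin{proof}
We may take $S=E$. The claim says that for fixed $j$, the function $i\mapsto\dim B_{i,j}$ agrees for \emph{all} $i\geq 0$ with a polynomial of degree less than $r_E$. If $r_E=1$, then $B$ is a polynomial ring in one variable over $R_E$, and the function is constant. If $r_E\geq 2$, then Lemma~\ref{section-lemma} gives
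$$\dim B_{i,j}-\dim B_{i-1,j}=\dim\bar B_{i,j}\qquad (i\geq 1),$$
and the claim follows by induction on $r_E$.
\end{proof}

\begin{lemma} \label{cech-lemma}
If $S\neq\emptyset$, then $\sum_{T\subset S}(-1)^{|T|}(1-ut)^{p_T}Q_T(u,t)$ is divisible by $(1-u)^{r_S}$ in $\Zz[u][[t]]$.
\end{lemma}

\begin{proof}
Again take $S=E$. For $T\subset E$, let $B^T=P[\,m_e\mid e\in T\,]$. This is a polynomial ring over $B_T$, with $r_E-r_T$ variables of degree $(1,0)$ and $p_E-p_T$ variables of degree $(1,1)$. So its Hilbert series is
\begin{equation} \label{extended}
B^T(u,t)=\frac{(1-ut)^{p_T}\,Q_T(u,t)}{(1-u)^{r_E}(1-ut)^{p_E}}.
\end{equation}
The inclusions among the $B^T$, with the usual alternating signs, form a complex
$$0\to B^\emptyset\to\bigoplus_{|T|=1}B^T\to\bigoplus_{|T|=2}B^T\to\dots\to B^E\to 0.$$
For each $e$ and each $T$ not containing $e$, the inclusion $B^T\subset B^{T\cup\{e\}}$ becomes an equality when $x_e$ is inverted. So the complex becomes the mapping cone of an isomorphism, and hence exact.

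Now fix the second degree $j$. The corresponding summand of the complex consists of finitely generated graded modules over $\Sym X$. Its homology is killed by a power of every $x_e$, and is therefore finite-dimensional. It follows that the coefficient of $t^j$ in $\sum_T(-1)^{|T|}B^T(u,t)$ is a polynomial in $u$. Multiplying by the denominator of \eqref{extended} proves the lemma.
\end{proof}

\begin{theorem} \label{picture-thm}
For every $S\subset E$,
$$B_S(u,t)=\frac{1}{(1-u)^{r_S}(1-t)^{p_S}}\;a_S\Big(\frac{t(1-u)}{1-t}\Big).$$
In particular, the Hilbert series of the slope rings $R_S$ form an admissible family.
\end{theorem}

\begin{proof}
Put $z=t(1-u)/(1-t)$ and $Q'_S=(1-t)^{-p_S}a_S(z)$. For nonempty $S$, the series $Q'_S$ has degree less than $r_S$ in $u$. Since $1+z=(1-ut)/(1-t)$, we have
$$(1-ut)^{p_T}Q'_T=(1+z)^{p_T}a_T(z).$$
So by \eqref{a-recursion}, the $Q'_T$ also have the divisibility property of Lemma~\ref{cech-lemma}.

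We have $Q_\emptyset=Q'_\emptyset$. Suppose that $Q_T=Q'_T$ for all $T\subsetneq S$. Then $(1-ut)^{p_S}(Q_S-Q'_S)$ is divisible by $(1-u)^{r_S}$. As $1-ut$ is a unit of $\Zz[u][[t]]$, so is the difference $Q_S-Q'_S$ divisible by $(1-u)^{r_S}$. By Lemma~\ref{degree-lemma}, this difference has degree less than $r_S$ in $u$, so it is zero. The last assertion follows by setting $u=0$ and applying Lemma~\ref{unique-lemma}.
\end{proof}

\section{Inclusion-Exclusion on the Bergman Fan} \label{bergman-section}

From now on $M$ and $N$ need not be realizable. Let $f:2^E\to\Zz$ satisfy $f_\emptyset=0$. For nonempty $S$ and $0\leq k<r_S$, define
$$\gamma_k^f(S)=\deg_{M|S}\big(\alpha^{r_S-1-k}\,c_k(f|S)\big),\qquad
\Gamma^f_S(z)=\sum_{k=0}^{r_S-1}\gamma^f_k(S)\,z^k(1+z)^{f_S-k}.$$
Also put $\Gamma^f_\emptyset=1$. We regard each $\Gamma^f_S$ as a power series in $z$.

\begin{proposition} \label{alternating-prop}
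For every such $f$ and every nonempty $S\subset E$,
$$\sum_{T\subset S}(-1)^{|T|}\,\Gamma^f_T(z)\equiv 0\pmod{z^{r_S}}.$$
\end{proposition}

\begin{proof}
We may take $S=E$. Let $\alpha(w)=-\min_{e\in E}w_e$. Define $\Theta_T(w;z)$ by replacing each $w_e$ with $w_e+\alpha(w)$ in the product \eqref{chern}. We evaluate $\sum_T(-1)^{|T|}\Theta_T$ in two ways.

First fix $w$, and choose $e$ with $w_e$ minimal. If $e\notin T$, we may list $e$ last in $T\cup\{e\}$, and its factor is then $1$. Hence $\Theta_{T\cup\{e\}}(w;z)=\Theta_T(w;z)$. Pairing terms, we obtain
\begin{equation} \label{pointwise}
\sum_{T\subset E}(-1)^{|T|}\,\Theta_T=0.
\end{equation}

On the other hand,
$$1+z(w_e+\alpha)=(1+z\alpha)\Big(1+\frac{z}{1+z\alpha}\,w_e\Big),$$
and the exponents in \eqref{chern} add up to $f_T$. Therefore
$$\Theta_T=\sum_{k\geq 0}c_k(f|T)\,z^k(1+z\alpha)^{f_T-k}.$$
Fix $j<r_E$. Take the coefficient of $z^j$ in $\Theta_T$, multiply its class in $A(M)$ by $\alpha^{r_E-1-j}$, and apply $\deg_M$. For nonempty $T$, Lemma~\ref{pullback-lemma} shows that the result is
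$$\sum_{k\leq j,\ k<r_T}\binom{f_T-k}{j-k}\,\gamma^f_k(T),$$
which is the coefficient of $z^j$ in $\Gamma^f_T$. The same conclusion holds for $T=\emptyset$, because $\Theta_\emptyset=1$ and $\deg_M\alpha^{r_E-1}=1$. The proposition now follows from \eqref{pointwise}.
\end{proof}

We now take $f=\rho$, and put
$$h_S(t)=\sum_{k=0}^{r_S-1}\gamma_k^\rho(S)\,t^k,\qquad h_\emptyset=1.$$
The next lemma is the only place where the definition of the Dilworth truncation matters.

\begin{lemma} \label{splitting-lemma}
Let $S\neq\emptyset$, and let $S_1,\dots,S_m$ be a partition attaining the minimum in \eqref{dilworth}. Then $(1-t)^{r_S+p_S-1-\rho_S}\,h_S(t)$ is a polynomial of degree at most
$$r_S-1-\Big(\sum_{i}p_{S_i}-p_S\Big).$$
\end{lemma}

\begin{proof}
The partition with one part shows that the exponent of $1-t$ is nonnegative. Next,
$$\rho_S\ \leq\ \sum_i\rho_{S_i}\ \leq\ \sum_i(r_{S_i}+p_{S_i}-1)\ =\ \rho_S.$$
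So $D|S$ is the direct sum of the matroids $D|S_i$, and consequently $C^\rho_S=\prod_iC^\rho_{S_i}$. By Lemma~\ref{pullback-lemma}, the image of $C^\rho_{S_i}$ in $A(M|S)[z]$ has degree at most $r_{S_i}-1$ in $z$. Therefore
$$\deg h_S\ \leq\ \sum_i(r_{S_i}-1)\ =\ \rho_S-\sum_ip_{S_i}.$$
Adding $r_S+p_S-1-\rho_S$ gives the stated bound.
\end{proof}

\begin{theorem} \label{dilworth-thm}
The series $h_S(t)/(1-t)^{\rho_S}$ form an admissible family.
\end{theorem}

\begin{proof}
If $z=t/(1-t)$, then $z^k(1+z)^{\rho_S-k}=t^k/(1-t)^{\rho_S}$. So the series in question is $\Gamma^\rho_S(z)$, and \eqref{H1} is Proposition~\ref{alternating-prop}. Since $\sum_ip_{S_i}\geq p_S$, condition \eqref{H2} follows from Lemma~\ref{splitting-lemma}.
\end{proof}

\section{The External Activity Complex} \label{activity-section}

Berget and Fink associate with $(M,N)$ a Cohen-Macaulay simplicial complex $\Delta$, the \defterm{external activity complex}. It has two vertices ${\bf x}_e,{\bf y}_e$ for each $e\in E$, and depends on an auxiliary weight order. Grade its Stanley-Reisner ring by giving the ${\bf x}_e$ degree $U$ and the ${\bf y}_e$ degree $V$. By~\cite[Theorem~C]{BF}, its $K$-polynomial is
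\begin{equation} \label{kpoly}
\cK(U,V)=\sum_{i,j}\chi\Big(X_E,\ {\textstyle\bigwedge^i}\cQ_M^\vee\cdot{\textstyle\bigwedge^j}\cQ_N^\vee\Big)(-U)^i(-V)^j.
\end{equation}

For arbitrary loopless $M$ and $N$, we define $H_E(t)$ to be the Hilbert series of the Stanley-Reisner ring of the link of $\{{\bf x}_e\mid e\in E\}$ in $\Delta$. We define $H_S$ in the same way from $(M|S,N|S)$, and put $H_\emptyset=1$. When the $K$-polynomial is written as a sum over faces, setting $U=1$ kills every face that omits some ${\bf x}_e$. Thus
\begin{equation} \label{link}
\cK(1,t)=(1-t)^{|E|}H_E(t).
\end{equation}

\begin{theorem} \label{activity-thm}
The series $H_S$ just defined form an admissible family. In particular, for realizable pairs they are the Hilbert series of the slope rings.
\end{theorem}

\begin{proof}
By~\cite[Theorem~D]{BEST}, there is a ring isomorphism $\zeta$ from the $K$-ring of $X_E$ to its Chow ring such that $\chi(\mathcal E)=\int_{X_E}(1+\alpha+\alpha^2+\cdots)\,\zeta(\mathcal E)$ and
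$$\sum_j\zeta\big({\textstyle\bigwedge^j}\cQ_N^\vee\big)(-V)^j=\sum_kc_k(\cQ_N)\,V^k(1-V)^{|E|-p_E-k}.$$
The same formula holds for $M$, and at $U=1$ its right side reduces to $c_{|E|-r_E}(\cQ_M)$. Combining \eqref{kpoly}, \eqref{link} and \eqref{bergman-class}, we get
\begin{equation} \label{segre}
H_E(t)=\sum_{k=0}^{r_E-1}\deg_M\big(\alpha^{r_E-1-k}c_k(\cQ_N)\big)\,\frac{t^k}{(1-t)^{p_E+k}}.
\end{equation}
The same holds with $E$ replaced by any nonempty $S$. This expression visibly satisfies \eqref{H2}. By \eqref{dictionary}, it says that $H_S(t)=\Gamma_S^{-p}(-t)$. So \eqref{H1} is Proposition~\ref{alternating-prop} for the function $f=-p$. The last assertion follows from Lemma~\ref{unique-lemma} and Theorem~\ref{picture-thm}.
\end{proof}

Now suppose that $M=N$ is connected. Speyer's invariant is then given by
$$\omega(M)=(-1)^{r_E-1}\sum_i(-1)^i\chi\Big(X_E,\ {\textstyle\bigwedge^i}\cQ_M^\vee\cdot{\textstyle\bigwedge^{|E|-r_E}}\cQ_M^\vee\Big);$$
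see~\cite[Section~1]{EFL}.

\begin{lemma} \label{omega-lemma}
If $M=N$ is connected, then $\omega(M)$ is the coefficient of $t^{r_E-1}$ in $(1-t)^{2r_E-1}H_E(t)$.
\end{lemma}

\begin{proof}
Let $a_k$ be the intersection number in the $k$th term of \eqref{segre}. By \eqref{kpoly}, $\omega(M)$ is $(-1)^{|E|-1}$ times the coefficient of $t^{|E|-r_E}$ in
$$\cK(1,t)=\sum_ka_kt^k(1-t)^{|E|-r_E-k}.$$
Here $a_k=0$ for $k>|E|-r_E$, since that is the rank of $\cQ_M$. Hence $\omega(M)=\sum_k(-1)^{r_E-1-k}a_k$. This is the coefficient of $t^{r_E-1}$ in $\sum_ka_kt^k(1-t)^{r_E-1-k}$, which equals $(1-t)^{2r_E-1}H_E(t)$.
\end{proof}

\section{Graphs and Other Examples} \label{example-section}

Let $H_G(t)$ be the Hilbert series of the slope variety of a graph $G$ in $(d+1)$-space. It is multiplicative over connected components, since different components involve disjoint sets of variables. For graphs, the recursion can be run over sets of vertices instead of sets of edges. Write $G[W]$ for the subgraph induced on $W$.

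\begin{proposition} \label{graph-prop}
Let $G$ be a connected graph with $n\geq 2$ vertices. Then $H_G$ is determined from the proper induced subgraphs of $G$ by the following two conditions. The series $(1-t)^{(d+1)(n-1)-1}H_G(t)$ is a polynomial of degree at most $n-2$, and
$$\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{W\in\pi}H_{G[W]}(t)\equiv 0\pmod{t^{n-1}},$$
where $\pi$ ranges over the partitions of the vertex set.
\end{proposition}

\begin{proof}
The first condition is \eqref{H2}. For the second, put $\eta_S=\sum_{T\subset S}(-1)^{|S|-|T|}H_T$. This is again multiplicative over components, and $H_S=\sum_{T\subset S}\eta_T$. Let $\kappa_W$ be the sum of $\eta_S$ over those $S$ whose edges form a connected graph with vertex set $W$. Grouping edge sets by their components gives
$$H_{G[W]}=\sum_\pi\prod_{W'\in\pi}\kappa_{W'},$$
summed over the partitions of $W$. By M\"obius inversion on the partition lattice, the sum in the statement is $\kappa_{V(G)}$. Each of its terms $\eta_S$ is divisible by $t^{n-1}$, by \eqref{H1}. Finally, the congruence fixes $H_G$ modulo $t^{n-1}$, and the first condition then fixes $H_G$.
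\end{proof}

\begin{example}
Let $d=1$ and $G=K_n$. We claim that $a_{E(K_n)}(z)$ is the Bessel polynomial $b_{n-2}(z)$, where
$$b_m(z)=\sum_{k=0}^m\frac{(m+k)!}{2^k\,k!\,(m-k)!}\,z^k,\qquad b_{-1}=1.$$
Carlitz~\cite{Carlitz} showed that $\sum_{m\geq0}b_{m-1}(z)s^m/m!=\exp\big((1-\sqrt{1-2zs})/z\big)$. Put $q=\sqrt{1-2z(1+z)s}$. Then
$$1+\sum_{n\geq1}(1+z)^{n-1}b_{n-2}(z)\frac{s^n}{n!}=\frac{q+z}{1+z}\,\exp\Big(\frac{1-q}{z}\Big),$$
because both sides equal $1$ at $s=0$ and have derivative $\exp((1-q)/z)$ in $s$.

The coefficient of $s^n$ in $1-q$ is divisible by $z^n$. So the coefficient of $s^n$ in the logarithm of the right side is divisible by $z^{n-1}$. With $z=t/(1-t)$, this is the congruence of Proposition~\ref{graph-prop}, and the claim follows.

The coefficient of $z^k$ in $b_m$ counts perfect matchings on $2m$ ordered points with $m-k$ marked pairs of consecutive points. By inclusion-exclusion, $(1-t)^mb_m(t/(1-t))$ counts perfect matchings by long pairs. This recovers Martin's formula~\cite[Theorem~1.1(iii)]{Martin2}.
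\end{example}

\begin{example}
Suppose that $r_E\geq 2$ and $c=|E|-\rho_E\geq 1$. Suppose also that the only proper flats of $M$ that are dependent in $D$ are $s$ hyperplanes $F$, each with $|F|-\rho_F=1$. Let $\lambda$ be the sum of the corresponding $\lambda_F$. Inspecting the $c$ elements outside a maximum weight basis of $D$ shows that, in $A(M)$,
$$\sum_kc_k(\cS_D^\vee)=(1-\alpha)^{-(c-1)}(1-\alpha+\lambda)^{-1}.$$
For each of these hyperplanes, $\alpha\lambda_F=0$. Moreover $\alpha-\lambda_F=\pi_F^*\alpha$, so $(\alpha-\lambda_F)^{r_E-1}=0$ and $\deg_M(-\lambda_F)^{r_E-1}=-1$. Therefore $h_k=\binom{c+k-1}{k}$, except that the last entry is reduced by $s$.

For $K_5$ we have $c=3$, and the hyperplanes are the five copies of $K_4$. This gives $h=(1,3,6,5)$, in agreement with the previous example. For $K_{4,4}$ we have $c=3$, and the hyperplanes are the eight copies of $K_{3,4}$. So $h=(1,3,6,10,15,21,20)$, and the slope variety has degree $76$.
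\end{example}

\begin{example} \label{counter-example}
Let $v_1,v_2,v_3$ be variables, and let $\mu_1,\mu_2,\mu_3$ each be a product of four further variables, all fifteen variables being distinct. The binomials $v_i\mu_j-v_j\mu_i$ generate a toric ideal of codimension two. Its lattice is the cycle lattice of a directed graph formed by three paths with common ends. It is therefore unimodular, so all its initial ideals are squarefree and the quotient is normal and Cohen-Macaulay~\cite[Chapters~8 and~13]{Sturmfels}.

The Hilbert-Burch resolution has three generators of degree $5$ and syzygies of degrees $6$ and $9$. Hence the $h$-polynomial is
$$\frac{1-3t^5+t^6+t^9}{(1-t)^2}=1+2t+3t^2+4t^3+5t^4+3t^5+2t^6+t^7.$$
Since $3^2<5\cdot 2$, it is not log-concave. By Theorem~\ref{main-thm}, this ring is not a slope ring.
\end{example}

The picture ring has one more consequence. A graded module of dimension $\delta$ is \defterm{Ulrich} if it is Cohen-Macaulay and its Hilbert series has the form $at^k/(1-t)^\delta$. By Eisenbud and Schreyer~\cite{ES}, an Ulrich module of rank one expresses the Chow form of a projective variety as the determinant of a matrix of linear forms in the Pl\"ucker coordinates. Kummer and Vinzant~\cite{KV} found such an expression for reciprocal linear spaces. The next result extends its existence to the slope varieties of all rigid graphs.

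\begin{proposition} \label{ulrich-prop}
Let $\fld=\Cc$, and suppose that $r_E\geq 2$ and $\rho_E=r_E+p_E-1$. Let $\bar R$ be the slope ring of the vectors $(\bar x_e)$ and $(y_e)$ of Section~\ref{picture-section}. Then the kernel of $R_E\to\bar R$ is an Ulrich module of rank one.
\end{proposition}

\begin{proof}
Write $a_E(z)=\sum_ka_kz^k$, and let $\bar H$ be the Hilbert series of $\bar R$. By Theorems~\ref{picture-thm} and~\ref{dilworth-thm}, $a_E(z)=\sum_kh_kz^k(1+z)^{r_E-1-k}$. Since $h_0=1$ and $h_k\geq0$, we have $a_k>0$ for all $k<r_E$.

Lemma~\ref{section-lemma} gives $(1-u)B(u,t)-\bar B(u,t)=H_E(t)-\bar H(t)$. Substitute the formula of Theorem~\ref{picture-thm} for both picture rings, and compare powers of $1-u$. We find that
$$\bar H(t)=\sum_{k\leq r_E-2}\frac{a_kt^k}{(1-t)^{p_E+k}},\qquad
H_E(t)-\bar H(t)=\frac{a_{r_E-1}\,t^{r_E-1}}{(1-t)^{\rho_E}}.$$
In particular $\dim\bar R=\dim R_E-1$.

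Both rings are Cohen-Macaulay. Indeed, by~\cite[Theorem~A]{BF} the ring $\Cc[\tau_ex_e,\tau_ey_e\mid e\in E]$, with new variables $\tau_e$, has rational singularities, and inverting the $\tau_ex_e$ gives a Laurent polynomial ring over $R_E$. The same applies to $\bar R$. By the depth lemma, the kernel is a maximal Cohen-Macaulay module. It is a nonzero ideal in a domain, so it has rank one, and its Hilbert series $H_E-\bar H$ has the required form.
\end{proof}

\section{Proof of the Main Theorem} \label{proof-section}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
The family $(H_S)$ is admissible. For slope rings over any infinite field this is Theorem~\ref{picture-thm}, and for arbitrary pairs of matroids it is Theorem~\ref{activity-thm}. Together with Lemma~\ref{unique-lemma}, this proves (i).

The family $h_S(t)/(1-t)^{\rho_S}$ is also admissible, by Theorem~\ref{dilworth-thm}. By uniqueness, $H_E(t)=h_E(t)/(1-t)^{\rho_E}$. The coefficients of $h_E$ are the numbers $h_k$, by \eqref{dictionary}. They are nonnegative by Theorem~\ref{best-thm}, and $h_0=1$, so $h_E(1)>0$. Hence $\rho_E$ is the dimension and $h_E(1)$ is the degree. This proves (ii), and (iii) is then Theorem~\ref{best-thm}.

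For (iv), Lemma~\ref{omega-lemma} shows that $\omega(M)$ is the coefficient of $t^{r_E-1}$ in
$$(1-t)^{2r_E-1-\rho_E}\,h_E(t).$$
If $\rho_E=2r_E-1$, this coefficient is $h_{r_E-1}$. Otherwise, a partition attaining the minimum in \eqref{dilworth} has at least two parts. Since $N=M$ is connected, it satisfies $\sum_ip_{S_i}>p_E$. By Lemma~\ref{splitting-lemma}, the displayed polynomial then has degree at most $r_E-2$. So $\omega(M)$ and $h_{r_E-1}$ are both zero.
\end{proof}

We close with two problems. Comparing \eqref{segre} with Theorem~\ref{main-thm}(ii) gives an identity between intersection numbers of $\cQ_N$ and of $\cS_D^\vee$. Our proof of it is indirect, and a geometric explanation would be welcome. Secondly, Theorem~\ref{main-thm}(iv) concerns only one coefficient of Speyer's $g$-polynomial. We do not know whether the other coefficients have similar formulas, or whether they form a log-concave sequence.

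\end{document}
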